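# The limit laws of Fréchet means, and smeariness on every closed manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the first-order asymptotics of sample Fréchet means on complete Riemannian manifolds, with no assumption on cut loci or on the smoothness of the Fréchet function. For a unique mean with invertible tangent covariance, every limit law under scalar normalisation is the image of a Gaussian under the gradient of a homogeneous convex function. We find the domains of attraction and show that every admissible convex function occurs. We then prove, for all closed Riemannian manifolds, the conjecture of Tran, Eltzner and Huckemann that compact spaces carry smeary distributions. The stronger statement with power smeariness in all directions is false in every dimension at least three.

## 1. Introduction

Throughout, $M$ is a complete connected smooth Riemannian manifold without boundary, of dimension $m\ge1$, and $\rho=d^2/2$. Let $X,X_1,X_2,\dots$ be i.i.d. with law $P$ and finite second moment. The Fréchet function is $F(p)=E\rho(p,X)$.

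Suppose $F$ has a unique minimiser $\mu$, and identify $T_\mu M$ with $\mathbb R^m$. Then $V=\log_\mu X$ is a.s. defined and centred (Section 2). Let $\Sigma$ be its covariance, $\bar V_n$ its sample average, and $Z\sim N(0,\Sigma)$. Any measurable choice $\mu_n$ of sample Fréchet mean converges a.s. to $\mu$ [BP]. We write $x_n=\log_\mu\mu_n$, ignoring events whose probability tends to zero. Our basic hypothesis is:

**(H)** The mean $\mu$ is unique and $\Sigma$ is invertible.

Invertibility is automatic unless $P$ is singular with respect to volume.

Following Eltzner and Huckemann [EH], $P$ is *$\kappa$-smeary* if $n^{1/(2\kappa+2)}x_n$ has a nonconstant limit in law.

### Previous results

Gaussian limits were proved under successively weaker conditions on the cut locus in [BP, BL, EGHT, HLW]. Slower rates were found on the circle [HH, HEH] and on spheres [EH, E]. The smeary limit theorem of [EH] assumes that, in suitable normal coordinates,
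$$F(\exp_\mu x)-F(\mu)=\sum_jT_j|x_j|^r+o(|x|^r),\qquad T_j>0.\tag{1}$$

The most general result I know is due to Nakabayashi [N]. Assuming a $(2+\delta)$-moment and $F\in C^{1,\alpha}$ near $\mu$, he proves a central limit theorem for the gradient of $F$ at $\mu_n$. He deduces limit laws for $x_n$ when the gradient or its local inverse has a suitable scaling limit, and shows by example that a limit law need not exist. All these theorems give sufficient conditions for particular limits.

Tran, Eltzner and Huckemann [TEH, Conjecture 1(b)] conjectured that *all compact spaces feature smeariness*. There, smeariness means a unique mean with $\sup_n nE\,d(\mu_n,\mu)^2=\infty$. They obtained a degenerate Hessian on manifolds with curvature at most $K>0$ that contain a totally geodesic sphere of curvature $K$.

### New results

For a small fixed $r_0>0$ put
$$f(x)=F(\exp_\mu x)-F(\mu),\qquad f^*(u)=\max_{|x|\le r_0}\{\langle u,x\rangle-f(x)\}.$$
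Let $T(u)$ be a Borel choice of maximiser. Then $T(u)\in\partial f^*(u)$, so $T=\nabla f^*$ almost everywhere. The function $f$ is semiconcave, but need not be convex or differentiable near $0$.

**Theorem 1 (universal limit theorem).** Assume (H) and $E\,d(\mu,X)^{2+\delta}<\infty$ for some $\delta>0$.

1. We have
$$|x_n-T(\bar V_n)|=o_P\big(|T(\bar V_n)|\big).$$
On an enlarged probability space, the same holds with $\bar V_n$ replaced by $\zeta_n/\sqrt n$, for suitable $\zeta_n\sim N(0,\Sigma)$.
2. Uniformly over the supergradients $g$ of $f$ at $x_n$, we have $g=\bar V_n+o_P(n^{-1/2})$.

Part 1 applies even when no limit law exists. Part 2 removes the regularity hypothesis from Nakabayashi's theorem on manifolds.

A *profile of index* $\beta\in[0,1]$ is a convex function $\Psi:\mathbb R^m\to[0,\infty)$, not identically zero, with $\Psi(tz)=t^{1+\beta}\Psi(z)$ for $t>0$.

**Theorem 2 (limit laws and domains of attraction).** Assume (H), and let $a_n>0$. The following are equivalent.

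1. $x_n/a_n$ converges in law to some $Y$ that is not a.s. zero.
2. $\Psi_n(z)=\sqrt n\,a_n^{-1}f^*(z/\sqrt n)$ converges pointwise to a finite function $\Psi\not\equiv0$.

In that case $\Psi$ is a profile of some index $\beta$, and
$$Y\overset{d}=\nabla\Psi(Z),\qquad a_n=n^{-\beta/2}\ell(n)$$
with $\ell$ slowly varying.

**Corollary 3.** Assume (H).

1. $\sqrt n\,x_n$ has a Gaussian limit if and only if $f(x)=\frac12\langle Hx,x\rangle+o(|x|^2)$ for a positive definite $H$.
2. Suppose $M$ is closed and real analytic, and $P$ consists of finitely many atoms and a bounded subanalytic density. Then the conditions of Theorem 2 hold for some $a_n$.

**Theorem 4 (every profile occurs).** Every profile on $\mathbb R^m$ arises in Theorem 2 from a law on $\mathbb{RP}^m$. Its density can be taken uniformly as close as desired to the uniform density.

**Theorem 5 (the smeariness conjecture).** Suppose some point of $M$ has nonempty cut locus, as is the case when $M$ is closed. For every even $\kappa\ge2$ there is a law with smooth compactly supported density and unique mean such that
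$$n^{1/(2\kappa+2)}x_n\ \xrightarrow{d}\ \operatorname{sign}(\xi)\,|\xi|^{1/(\kappa+1)}\,e,$$
where $\xi\sim N(0,1)$ and $e$ is a nonzero vector.

By Fatou's lemma, $nE\,d(\mu_n,\mu)^2\to\infty$. This proves the conjecture of [TEH] for closed Riemannian manifolds. Moreover, if there are no cut points, every geodesic is a line. So, by the Cheeger–Gromoll splitting theorem, Euclidean space is the only complete manifold with $\mathrm{Ric}\ge0$ that has no smeary law.

The limit in Theorem 5 lies on a line. One cannot in general demand that $F$ be flat in all directions.

**Theorem 6.** For each $m\ge3$ there is an $m$-dimensional ellipsoid on which, for every law and every minimiser $\mu$ of $F$,
$$\limsup_{p\to\mu}\frac{F(p)-F(\mu)}{d(p,\mu)^2}>0.$$
In particular, (1) never holds there with $r>2$.

Theorem 2 concerns scalar normalisations and invertible $\Sigma$; I do not classify limits outside that setting. Theorem 4 prescribes $\Psi$ but not $\Sigma$.

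Theorem 2 is modelled on Smirnov's classification for sample quantiles [S]. Semiconcavity is used for Fréchet means in [LH, N], and random perturbations of the Fréchet function in [MMT]. The analysis of conjugate points in Section 6 uses ideas of Warner [W] and Itoh–Tanaka [IT].

## 2. The empirical remainder

Let $B_s$ be the closed ball of radius $s$ about $0$. Fix $r_0\le1$ with $5r_0$ less than the injectivity radius at $\mu$, and put $\rho_q(x)=\rho(\exp_\mu x,q)$.

With $L(q)=C(1+d(\mu,q))$, the function $\rho_q$ is $L(q)$-Lipschitz on $B_{5r_0}$, and $L(q)|x|^2/2-\rho_q(x)$ is convex there. To see the convexity, note first that $\rho$ is smooth near the diagonal. If $q$ is not near $p$, choose $z$ at a fixed small distance from $p$ on a minimising geodesic to $q$. Then $\frac12(d(\cdot,z)+d(z,q))^2$ is a smooth upper support for $\rho(\cdot,q)$ at $p$, with coordinate Hessian at most $L(q)$.

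It follows that $\rho_q'(0;v)+\rho_q'(0;-v)\le0$ for each $v$. The expectation of this sum is nonnegative, because $\mu$ is a minimiser. Hence it vanishes a.s. for each coordinate vector $v$, and $\rho_X$ is a.s. differentiable at $0$. Thus $X$ is a.s. joined to $\mu$ by a unique minimising geodesic, $\nabla\rho_X(0)=-V$, and $EV=0$. These facts are known; see [LH].

Define
$$h_q(x)=\tfrac12L(q)|x|^2+\rho_q(0)-\langle V(q),x\rangle-\rho_q(x).$$
For almost every $q$ this is convex, nonnegative, $CL(q)$-Lipschitz and $o(|x|)$. Also
$$Eh_X(x)=\tfrac12(EL)|x|^2-f(x).\tag{2}$$
So $0\le f(x)\le C|x|^2$, and convexity of $Eh_X$ shows that $f$ is $Cs$-Lipschitz on $B_s$. For small $u$ we get
$$f^*(u)\ge c|u|^2,\qquad |T(u)|\ge c|u|.\tag{3}$$
Uniqueness of the mean gives $T(u)\to0$ as $u\to0$.

For $a\in B_{r_0}$ and $s\le r_0$ put
$$O_{a,s}(q)=s^{-1}\max_{|w|\le2s}\{h_q(a+w)+h_q(a-w)-2h_q(a)\}\le CL(q).$$
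If $g\in\partial h_q(a)$, the convex function $h_q(a+w)-h_q(a)-\langle g,w\rangle$ lies between $0$ and $sO_{a,s}$ on $B_{2s}$. Hence
$$h_q-\langle g,\cdot\rangle\ \text{ is $O_{a,s}(q)$-Lipschitz on }a+B_s.\tag{4}$$

The expression in braces is convex and nonnegative in $w$. Its maximum is therefore at most its sum over the vertices of $s$ times a fixed polytope lying between $B_2$ and $B_3$. By (2) and $f\ge0$, this gives $EO_{a,s}\le C(s+f(a)/s)$. Under a $(2+\delta)$-moment, interpolation yields $\gamma\in(0,1]$ such that
$$\|O_{a,s}\|_{L^2(P)}\le Cs^\gamma\quad\text{whenever }f(a)\le s^2.\tag{5}$$

Let $\mathbb G_n=\sqrt n(P_n-P)$, $Z_n=\sqrt n\,\bar V_n$ and $R_n(x)=\mathbb G_n(h_\cdot(x)-\frac12L|x|^2)$. Then $x_n$ maximises, over $B_{r_0}$,
$$\langle Z_n,x\rangle-\sqrt n\,f(x)+R_n(x).\tag{6}$$

We use the bracketing inequality [V, Corollary 19.35]: a class $\mathcal F$ with envelope $H$ satisfies
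$$E\sup_{\mathcal F}|\mathbb G_n|\le C\int_0^{\|H\|_2}\sqrt{1+\log N_{[\,]}(\eta,\mathcal F,L^2(P))}\,d\eta.\tag{7}$$

**Lemma 7.** Let $W_n(s)=\sup_{0<|x|\le s}|R_n(x)|/|x|$. Then $\sup_nEW_n(s)\to0$ as $s\to0$. Under a $(2+\delta)$-moment, $\sup_nEW_n(s)\le Cs^\gamma$.

*Proof.* Put $H=O_{0,s}$ and $g_{t,\theta}=h_\cdot(t\theta)/t$ for $0<t\le s$ and $|\theta|=1$, with $g_{0,\theta}=0$. By (4), these functions lie in $[0,H]$ and are $H$-Lipschitz in $\theta$. They are continuous in $t$, and nondecreasing in $t$ by convexity.

For $t<t'$ we have $(g_{t',\theta}-g_{t,\theta})^2\le g_{t',\theta}^2-g_{t,\theta}^2$. So for fixed $\theta$, $\lceil\eta^{-2}\rceil$ brackets of size $\eta\|H\|_2$ suffice. With an $\eta$-net of directions,
$$N_{[\,]}(3\eta\|H\|_2)\le C\eta^{-m-1}.$$
By (7), $EW_n(s)\le C(\|O_{0,s}\|_2+s)$. Now apply dominated convergence, or (5). ∎

In particular, $W_n(s_n)=o_P(1)$ for any random $s_n=o_P(1)$.

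## 3. Proof of Theorem 1

**Part 1.** We may assume $\delta\le1$. Mollify a 1-Lipschitz test function at scale $\eta$ and apply Lindeberg's replacement argument. This bounds the 1-Wasserstein distance between $Z_n$ and $Z$ by $C(\eta+\eta^{-1-\delta}n^{-\delta/2})$. Thus there are $\zeta_n\sim N(0,\Sigma)$ with $E|Z_n-\zeta_n|\le Cn^{-b}$ for some $b>0$.

Put $t_n=T(\zeta_n/\sqrt n)$, and let $y_n$ be either $x_n$ or $T(\bar V_n)$. It suffices to prove $|y_n-t_n|=o_P(\max(|y_n|,|t_n|))$.

Let $s_k=2^{-k}r_0$ and $\epsilon_k=W_n(s_k)+|Z_n-\zeta_n|$. The deterministic function
$$\psi_k(z)=s_k^{-1}\max_{|x|\le s_k}\{\langle z,x\rangle-\sqrt n f(x)\}$$
is convex and 1-Lipschitz.

Suppose $s_{k+1}<\max(|y_n|,|t_n|)\le s_k$. At $z=\zeta_n$, the point $t_n$ attains the maximum above. By (6), $y_n$ attains it to within $2\epsilon_ks_k$. Hence both $v=t_n/s_k$ and $v=y_n/s_k$ satisfy
$$\psi_k(\zeta_n+w)\ge\psi_k(\zeta_n)+\langle w,v\rangle-2\epsilon_k\quad\text{for all }w.$$
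Taking $w=\pm\eta_ke_i$ gives
$$\frac{|y_n-t_n|}{s_k}\le D_k:=\sum_{i=1}^m\frac{\psi_k(\zeta_n+\eta_ke_i)+\psi_k(\zeta_n-\eta_ke_i)-2\psi_k(\zeta_n)+4\epsilon_k}{\eta_k}.$$

Each $D_k$ is nonnegative. The convolution of a 1-Lipschitz function with $N(0,\Sigma)$ has second derivatives bounded in terms of $\Sigma$. So the choice $\eta_k=(s_k^\gamma+n^{-b})^{1/2}$ gives $ED_k\le C\eta_k$.

Fix $K$. By consistency and (3), the relevant index lies in $[K,\log_2n]$ with probability tending to one. Finally,
$$E\sum_{K\le k\le\log_2n}D_k\le C\big(2^{-K\gamma/2}+n^{-b/2}\log n\big).$$
Let $n\to\infty$ and then $K\to\infty$.

**Part 2.** Let $S_n=\{x\in B_{r_0}:f(x)\le n^{-1/2}\}$. These sets shrink to $\{0\}$. Since (6) is nonnegative at $x_n$, we have $x_n\in S_n$ with probability tending to one.

Fix $e\in\{\pm e_1,\dots,\pm e_m\}$ and consider
$$\mathcal F_n=\{n(h_\cdot(x+e/n)-h_\cdot(x)):x\in S_n\}.$$
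By (4) with $a=0$, these classes have envelopes tending to zero in $L^2(P)$.

For $n^{-1/4}\le s\le r_0$, cover $S_n$ by $Cs^{-m}$ balls of radius $s/2$ centred in $S_n$. By (4) and (5), each ball gives one bracket of size $Cs^\gamma$. For sizes $\eta\le Cn^{-\gamma/4}$, use instead that the class is $CnL$-Lipschitz in $x$. This gives $(Cn/\eta)^m$ brackets, and here $n\le C\eta^{-4/\gamma}$.

The bracketing numbers are thus polynomial in $1/\eta$, uniformly in $n$. By (7),
$$n\big(R_n(x_n+e/n)-R_n(x_n)\big)=o_P(1).$$
Semiconcavity and the maximality of $x_n$ in (6) now give, for every supergradient $g$,
$$\langle g,e\rangle+C/n\ \ge\ n\big(f(x_n+e/n)-f(x_n)\big)\ \ge\ \langle\bar V_n,e\rangle-o_P(n^{-1/2}).$$
Use all $2m$ choices of $e$. ∎

## 4. The classification

### Proof of Theorem 2

Each $\Psi_n$ is convex, nonnegative and zero at the origin. For such functions, pointwise boundedness gives subsequential convergence, and pointwise convergence is locally uniform.

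*Step 1. If $\Psi_n$ converges to a finite $\Psi$ along a subsequence, then $x_n/a_n\to\nabla\Psi(Z)$ in law along it.*

Put $y_n=x_n/a_n$ and $t_n=T(\bar V_n)/a_n$. Since $t_n\in\partial\Psi_n(Z_n)$, we have $t_n=O_P(1)$. Compare $x_n$ with $T(\bar V_n)$ in (6). Lemma 7 gives $\epsilon_n=o_P(1)$ such that, for all $z$,
$$\Psi_n(z)\ge\Psi_n(Z_n)+\langle z-Z_n,y_n\rangle-\epsilon_n(|y_n|+|t_n|).$$
Taking $z=Z_n+y_n/|y_n|$ shows that $y_n$ is tight. Any weak limit $(Z,Y)$ of $(Z_n,y_n)$ then satisfies $Y\in\partial\Psi(Z)$. Since $Z$ has a density, $Y=\nabla\Psi(Z)$ a.s.

*Step 2. If $x_n/a_n$ is tight, then $\Psi_n$ is pointwise bounded.*

Suppose $\Psi_n(z)\to\infty$ along a subsequence, and put $w_n=T(z/\sqrt n)$. Then
$$w_n\to0,\qquad |w_n|/a_n\to\infty,\qquad \sqrt nf(w_n)\le\langle z,w_n\rangle.$$
Because $\Sigma$ is invertible, the event $\langle Z_n-z,w_n\rangle\ge|w_n|$ has probability bounded below for large $n$. On that event, comparing $x_n$ with $w_n$ in (6) gives
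$$(|Z_n|+o_P(1))\,|x_n|\ge(1-o_P(1))\,|w_n|.$$
This contradicts tightness.

*Step 3. Equivalence.*

Step 1 gives 2 ⇒ 1. Conversely, suppose $x_n/a_n\to Y$ in law. By Steps 1 and 2, $(\Psi_n)$ is relatively compact, and every limit point $\Psi$ satisfies $\nabla\Psi(Z)\overset d=Y$.

McCann [Mc] proved, without moment assumptions, that a gradient of a convex function carrying a given absolutely continuous law to a given law is unique almost everywhere for the first law. Since $Z$ has a positive density and $\Psi(0)=0$, the limit point is unique. It is nonzero if $Y$ is.

*Step 4. Homogeneity.*

Put $b_n=a_n/\sqrt n$. Fix $\lambda>0$ and let $n'=\lfloor n/\lambda^2\rfloor$. Then
$$f^*(z/\sqrt{n'})/b_n\to\Psi(\lambda z),\qquad f^*(z/\sqrt{n'})/b_{n'}\to\Psi(z).$$
Choosing $z$ with $\Psi(z)>0$ shows that $b_{n'}/b_n$ has a limit $c(\lambda)$. It follows that $\Psi(\lambda\,\cdot)=c(\lambda)\Psi$.

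The function $c$ is positive, continuous and multiplicative, so $c(\lambda)=\lambda^{1+\beta}$ for some $\beta$. Thus $b_n$ is regularly varying with index $-(1+\beta)/2$. Convexity gives $\beta\ge0$. By (3), $nb_n$ is bounded below, so $\beta\le1$. ∎

### Proof of Corollary 3

1. A positive definite quadratic expansion of $f$ gives $f^*(u)=\frac12\langle H^{-1}u,u\rangle+o(|u|^2)$, and Theorem 2 applies.

Conversely, every Gaussian law is the image of $Z$ under the gradient of a convex quadratic polynomial. So Step 3 and (3) give $f^*(u)=\frac12\langle Au,u\rangle+o(|u|^2)$ with $A$ positive definite. Convexity then gives $T(u)=Au+o(|u|)$, and therefore
$$f(T(u))=\langle u,T(u)\rangle-f^*(u)=\tfrac12\langle Au,u\rangle+o(|u|^2).$$
Since $f$ is $Cs$-Lipschitz on $B_s$, we may replace $f(T(u))$ by $f(Au)$.

2. In finitely many relatively compact analytic charts, the function
$$d(p,q)=\min\{|v|:|v|\le\operatorname{diam}M,\ \exp_pv=q\}$$
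is globally subanalytic. Parameter integrals of such functions are sums of products of globally subanalytic functions and their logarithms [CM]. Hence $f$ and $f^*$ are definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ [DMM]. In such a structure, every definable function of one variable has a limit in $[-\infty,\infty]$ at $0+$.

Let $b(t)=\max_{|z|\le1}f^*(tz)$. The limit of $b(2t)/b(t)$ is at most $4$, since $b(t)\ge ct^2$. So for each $z$, the ratio $f^*(tz)/b(t)$ is bounded as $t\downarrow0$, and hence converges. The limit function has maximum $1$ on $B_1$. Take $a_n=\sqrt n\,b(n^{-1/2})$. ∎

## 5. Every profile occurs

For a function $\varphi$ on $\mathbb{RP}^m$, let $\|\varphi\|_*$ be the infimum of $\|w\|_\infty$ over all representations
$$\varphi=\int\rho(\cdot,q)\,w(q)\,dq,$$
where $dq$ is the uniform probability measure.

**Lemma 8.** There are $C$ and $I$, depending only on $m$, with the following property. Let $\varphi$ be smooth and supported in a ball of radius $s\le1$. If $|D^i\varphi|\le s^{-i}$ in normal coordinates for $0\le i\le I$, then $\|\varphi\|_*\le Cs^{-2}$.

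*Proof.* Work with even functions on $S^m$. Let $U_k$ be the integral operator with kernel $k(|\langle p,q\rangle|)$. We must invert $U_g$ for $g=\arccos^2$, which is smooth on $[0,1]$.

Let $\mathcal C$ be the cosine transform, corresponding to $k(t)=t$. All these operators are diagonal on spherical harmonics. The eigenvalues of $\mathcal C$ in even degree $l$ are nonzero and of order $l^{-(m+3)/2}$ [G, §3.4].

*The operator $U_g$ is injective.* Its eigenvalue in degree $0$ is positive. For even $l\ge2$, the Funk–Hecke and Rodrigues formulas show that the eigenvalue is a nonzero multiple of $\int_0^1gv''$, where
$$v=(d/dt)^{l-2}(1-t^2)^{l+m/2-1}.$$
This even function satisfies
$$(1-t^2)v''+mtv'+(l-1)(l+m)v=0.$$
Hence $(1-t^2)v'^2+(l-1)(l+m)v^2$ is nonincreasing on $[0,1)$, and so $|v|\le|v(0)|\ne0$. Also $v(1)=v'(1)=0$, and $g'$ increases from $-\pi$ to $-2$. Therefore
$$\Big|\int_0^1gv''\Big|=\Big|-\pi v(0)+\int_0^1g''v\Big|\ge2|v(0)|>0.$$

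*Reduction to $\mathcal C$.* For a large even $N$, Taylor's formula gives
$$g(|t|)=-\pi|t|+\sum_{3\le j<N,\ j\text{ odd}}g_j|t|^j+k_N(t),\qquad k_N\in C^N[-1,1].$$
With $t=\langle p,q\rangle$ we have
$$(\Delta+j(j+m-1))|t|^j=j(j-1)|t|^{j-2}.$$
For odd $j$, the operator on the left is invertible on even functions. By elliptic regularity, its inverse is compact on $L^\infty_{\rm even}$. The eigenvalues of $U_{k_N}$ are $O(l^{-N})$, so $\mathcal C^{-1}U_{k_N}$ has a continuous kernel when $N$ is large.

Thus $U_g=\mathcal C(-\pi+\mathcal K)$ with $\mathcal K$ compact on $L^\infty_{\rm even}$. By injectivity and the Fredholm alternative, $-\pi+\mathcal K$ has a bounded inverse. It remains to solve $\mathcal Cw=\varphi$ with $|w|\le Cs^{-2}$.

*Inverting $\mathcal C$.* Write $[\xi]=(1+|\xi|^2)^{1/2}$. Use coordinates $p=(1,\xi)/[\xi]$ centred at the given ball, and $q=(-t,\theta)/[t]$ with $\theta\in S^{m-1}$. Then
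$$|\langle p,q\rangle|=\frac{|\langle\theta,\xi\rangle-t|}{[\xi][t]},\qquad dq=c\,[t]^{-m-1}dt\,d\theta.$$
Write $[\xi]\varphi=\phi(\xi/s)$. The function $\phi$ is supported in $B_2$ and bounded in $C^I$. Fourier inversion in polar coordinates gives
$$\phi(\xi)=\int A(\theta,\langle\theta,\xi\rangle)\,d\theta,\qquad A(\theta,t)=c\int_{\mathbb R}|\tau|^{m-1}\hat\phi(\tau\theta)e^{i\tau t}d\tau.$$
For $I$ large, integration by parts gives $|\partial_t^jA|\le C[t]^{-m-j}$ for $j\le2$. In particular,
$$A(\theta,a)=\tfrac12\int|a-t|\,\partial_t^2A(\theta,t)\,dt.$$
So a solution is $w=c\,[t]^{m+2}s^{-2}(\partial_t^2A)(\theta,t/s)$, which is $O(s^{-2})$. ∎

### Proof of Theorem 4

The function $\Psi^{1/(1+\beta)}$ is nonnegative and 1-homogeneous, with convex sublevel sets. It is therefore the support function $h_K$ of a compact convex set $K\ni0$. Choose smooth convex bodies $K_j\downarrow K$ with $0$ in their interiors, and let $N_j$ be their gauges.

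For small $t\ge0$ put
$$\chi(t)=\begin{cases}e^{-1/t},&\beta=0,\\ t^{1+1/\beta},&0<\beta<1,\\ t^2/\log^2t,&\beta=1.\end{cases}$$
Its local Legendre transform $\chi^*(v)$ is asymptotic to $v/\log(1/v)$, $cv^{1+\beta}$ or $\frac14v^2\log^2v$, respectively. So $\chi^*$ is regularly varying at $0$ with index $1+\beta$. Also $|t^i\chi^{(i)}(t)|\le C_it^2/\log^2t$ for every $i\ge0$.

Use normal coordinates at a point $\mu$. Let $0\le\zeta\le1$ be a smooth cutoff supported in $B_1$ and equal to $1$ on $B_{1/2}$. For fixed $j$ and large $k$, Lemma 8 gives
$$\|(\zeta(2^kx)-\zeta(2^{k+1}x))\,\chi(N_j(x))\|_*\le C_jk^{-2}.$$
Summing, $\|\zeta(2^kx)\chi(N_j(x))\|_*\to0$ as $k\to\infty$.

Choose $G_0$ smooth and positive away from $\mu$, and equal to $\chi(N_1)$ near $\mu$. A partition of unity shows that $\|G_0\|_*<\infty$. If $k_j$ are large and increase quickly enough, then
$$G=G_0+\sum_{j\ge1}\zeta(2^{k_j}x)\big(\chi(N_{j+1}(x))-\chi(N_j(x))\big)$$
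has nonnegative summands and $\|G\|_*<\infty$.

For each $J$ we have $G\ge\chi(N_J)$ near $0$. Also $G\le\chi(t)$ on $tK$ for small $t$. Hence, for each $J$ and all small $u$,
$$\chi^*(h_K(u))\le G^*(u)\le\chi^*(h_{K_J}(u)).$$
It follows that $G^*(tz)/\chi^*(t)\to\Psi(z)$ as $t\downarrow0$.

Represent $G$ by a bounded function $w$. The uniform law has constant Fréchet function. So for small $\epsilon>0$, the density $1+\epsilon(w-\int w)$ has Fréchet function $\epsilon G+\text{const}$. It satisfies (H), and condition 2 of Theorem 2 holds with limit $\Psi$ for a suitable $a_n$. ∎

## 6. Smeariness from a cut point

We place most of the mass near a point $p$ and a small amount near a cut point $q$ of $p$. Cut loci can be very irregular, so the first task is to find a pair $(p,q)$ with a usable local model.

### 6.1 The local model

For $x\in T_pM$ and $y\in T_qM$ put
$$\rho_\epsilon(x,y)=\epsilon^{-1}\big(\rho(\exp_p\epsilon x,\exp_q\epsilon y)-\rho(p,q)\big).$$
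We use the standard first variation formula. Each minimising geodesic $\gamma:[0,1]\to M$ from $p$ to $q$ gives a supergradient $\alpha_\gamma=(-\gamma'(0),\gamma'(1))$ of $\rho$ at $(p,q)$. As $\epsilon\downarrow0$,
$$\rho_\epsilon\to\min_\gamma\langle\alpha_\gamma,\cdot\rangle\quad\text{locally uniformly.}\tag{8}$$

**Proposition 9.** Suppose $M$ has a cut point. Then there are points $p,q$, an integer $k\ge1$, vectors $a,b$, and linear surjections $A:T_pM\to\mathbb R^k$ and $B:T_qM\to\mathbb R^k$, with $AA^T=\lambda^2\,\mathrm{Id}$ and $\lambda>0$, such that
$$\rho_0(x,y)=\langle a,x\rangle+\langle b,y\rangle-|Ax-By|$$
satisfies $\rho_\epsilon\ge\rho_0-o(1)$ locally uniformly. Moreover, one of the following holds.

* **(I)** $k=1$, and $\rho=\rho^+-|\rho^-|$ near $(p,q)$, where $\rho^\pm$ are smooth, $\rho^-(p,q)=0$, $d\rho^+=(a,b)$ and $d\rho^-=(A,-B)$ at $(p,q)$.
* **(II)** $k\ge2$, and there is a nonempty open cone $\Gamma\subset\mathbb R^k\setminus\{0\}$ such that $\rho_\epsilon\to\rho_0$ in $C^\infty_{\rm loc}$ on $\Omega=\{Ax-By\in\Gamma\}$.

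*Proof.* We use two published facts about the cut locus of a point $p$.

* Outside a set of $(m-1)$-dimensional Hausdorff measure zero, each cut point is joined to $p$ by exactly two minimising geodesics, and is conjugate along neither [He]; see also [AG].
* The points joined to $p$ by at least two minimising geodesics are dense in the cut locus [Bi].

The cut time $c$ is continuous on the unit tangent bundle, so $\mathcal O=\{c<\infty\}$ is open and nonempty.

Suppose first that $\exp_p$ is nonsingular at $c(u)u$ for some $u\in\mathcal O$ based at $p$. The tangent cut locus near $c(u)u$ projects radially onto an open set of directions. So the cut locus of $p$ has positive $(m-1)$-dimensional measure, and the first fact supplies a point $q$ with exactly two minimising geodesics, both nonconjugate. Near $(p,q)$, $\rho$ is the minimum of two smooth functions whose gradients differ in each variable. Their half-sum and half-difference give (I).

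From now on, assume that $c(u)$ is a conjugate time for every $u\in\mathcal O$.

*Smoothness of $c$.* Conjugate multiplicity is upper semicontinuous, so we may shrink $\mathcal O$ to make it a constant $l$. Let $J(u,t)$ be the Jacobi matrix in a parallel frame, with $J(u,0)=0$ and $J'(u,0)=\mathrm{Id}$. Since $J^TJ'$ is symmetric, $J'$ maps $\ker J$ isomorphically onto $(\operatorname{im}J)^\perp$.

Near a point $(u_0,c(u_0))$, take the $l\times l$ Schur complement of the invertible block of $J$. It vanishes on the graph of $c$, and its $t$-derivative at that point is invertible. The implicit function theorem, applied to a suitable entry, shows that $c$ is smooth.

*A submanifold of cut pairs.* Let $\mathcal E(v)=(\pi v,\exp v)$, where $\pi:TM\to M$ is the projection. Shrink $\mathcal O$ so that $u\mapsto\mathcal E(c(u)u)$ has constant rank and is a product projection onto a submanifold $S\subset M\times M$. Let $k\ge1$ be the codimension of $S$. The fibres have dimension $k-1$.

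The restriction $\rho|_S$ is smooth, since it pulls back to $c^2/2$. Also, the first projection $S\to M$ is a submersion. Fix $(p,q)\in S$. Every $\alpha_\gamma$ restricts to $d(\rho|_S)$ on $TS$, so all of them lie in one affine $k$-plane $\Pi$ parallel to $(TS)^\perp$. By the submersion property, $\Pi$ projects injectively to $T_qM$.

*We have $k\ge2$.* Suppose $k=1$, and let $\gamma$ correspond to $u\in\mathcal O$. The differential of $\mathcal E$ at $c(u)u$ is singular, and its image contains the hyperplane $TS$. So the image equals $TS$, and in particular the radial derivative $(0,\gamma'(1))$ lies in $TS$.

Any minimising geodesic $\sigma$ with the same endpoints therefore satisfies $\langle\sigma'(1),\gamma'(1)\rangle=|\gamma'(1)|^2$. This forces $\sigma=\gamma$. The argument applies to every $u\in\mathcal O$. By uniqueness at $q$, minimising geodesics from $p$ to cut points near $q$ have initial directions in $\mathcal O$, so they too are unique. This contradicts the second fact.

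*The model.* The second components of the $\alpha_\gamma$ have length $d(p,q)$ and lie in an affine $k$-plane. There is more than one of them, so they lie on a round $(k-1)$-sphere of positive radius. The first components are affine functions of the second. Thus every $\alpha_\gamma$ has the form
$$(a-A^T\theta,\ b+B^T\theta),\qquad\theta\in S^{k-1},$$
where $Bb=0$ and $BB^T=\lambda_1^2\,\mathrm{Id}$ with $\lambda_1>0$. Moreover $T_{(p,q)}S=\{Ax=By\}$.

On the fibre over $(p,q)$, the map $u\mapsto\alpha_\gamma$ is an injective immersion, because its first component is $-d(p,q)u$. It therefore identifies the fibre with an open set $\Theta\subset S^{k-1}$.

The identity $|a-A^T\theta|=d(p,q)$ holds on $\Theta$, and hence by analyticity on the whole sphere. Comparing $\theta$ with $-\theta$ shows that $|A^T\theta|$ is a constant $\lambda$. Injectivity gives $\lambda>0$.

The minimum over the whole sphere of the corresponding linear forms is $\rho_0$. So (8) gives $\rho_\epsilon\ge\rho_0-o(1)$, with convergence to $\rho_0$ on $\Omega$ for $\Gamma=\mathbb R_{>0}\Theta$.

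*Smooth convergence.* Parametrise $S$ near $(p,q)$ by $s\in T_{(p,q)}S$, using a chart tangent to the identity. Write the geodesics of $\mathcal O$ as $\gamma_{s,\theta}:[0,1]\to M$. In normal coordinates at $(p,q)$, put
$$\Xi(s,\theta,\tau)=(\gamma_{s,\theta}(0),\gamma_{s,\theta}(1-\tau)).$$
Then $\Xi(0,\theta,0)=0$, and $\rho\circ\Xi=(1-\tau)^2\rho|_S(s)$ for small $\tau\ge0$.

Consequently, for $\tau>0$, both $\Xi_\epsilon=\epsilon^{-1}\Xi(\epsilon s,\theta,\epsilon\tau)$ and $\rho_\epsilon\circ\Xi_\epsilon$ extend smoothly to $\epsilon=0$. The limiting map satisfies
$$\Xi_0=s-\tau(0,b+B^T\theta),\qquad (Ax-By)\circ\Xi_0=\lambda_1^2\tau\theta.$$
So $\Xi_0$ is a diffeomorphism from $T_{(p,q)}S\times\Theta\times(0,\infty)$ onto $\Omega$. The inverse function theorem with parameter $\epsilon$ now gives (II). ∎

### 6.2 Stable degenerate minima

Fix the even integer $r=\kappa+2$. Let $G_c(x)$ be a smooth family of functions, with parameter $c\in\mathbb R^{r-1}$. Call it *$r$-regular* at $(x_0,c_0)$ if there are local coordinates $(t,v)$, with $t\in\mathbb R$ and $t(x_0)=0$, such that:

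* $\partial_vG=0$ and $\partial_v^2G$ is positive definite at $(x_0,c_0)$;
* the local minimum $\bar G_c(t)=\min_vG_c(t,v)$ satisfies $\bar G_{c_0}^{(j)}(0)=0$ for $1\le j<r$, and $\bar G_{c_0}^{(r)}(0)>0$;
* the map $c\mapsto(\bar G_c^{(j)}(0))_{1\le j<r}$ has invertible derivative at $c_0$.

This is the usual unfolding of an $A_{r-1}$ singularity.

**Lemma 10.** Suppose $G$ is $r$-regular at $(x_0,c_0)$ and $G^i\to G$ in $C^\infty$ near that point. For large $i$, the family $G^i$ is $r$-regular at some $(x_i,c_i)\to(x_0,c_0)$. Moreover, $x_i$ is the unique minimiser of $G^i_{c_i}$ in a fixed neighbourhood of $x_0$.

*Proof.* On a fixed small box the functions are strictly convex in $v$, and $\bar G^i\to\bar G$ smoothly by the implicit function theorem. The inverse function theorem gives $c_i\to c_0$ for which the first $r-1$ derivatives vanish at $t=0$. The $r$th derivative is positive on a fixed interval. Since $r$ is even, Taylor's formula gives the unique minimum. ∎

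Write $x=(x',x'')$ orthogonally, with $x'=Ax/\lambda\in\mathbb R^k$.

**Lemma 11.** There are smooth functions $\sigma_c\ge0$ on $\mathbb R^k$, affine in $c$ near some $c_0$ and supported in a common compact set, such that
$$G_c(x)=\tfrac12|x|^2-\int|x'-w|\,\sigma_c(w)\,dw$$
is $r$-regular at a point $(x_0,c_0)$, where $x_0$ is the unique global minimiser of $G_{c_0}$. In case (II), we can also arrange that $x_0'-w\in\Gamma$ for all $w$ in that compact set.

*Proof.* The variable $x''$ contributes only $|x''|^2/2$, so we omit it.

*Case $k=1$.* Choose a smooth even function $g_0$ equal to $t^r$ near $0$, with $0\le g_0''\le1$ everywhere and $g_0''=1$ outside a compact set. Put
$$g_c=g_0+\zeta(t)\sum_{j=1}^{r-1}c_jt^j,$$
where $\zeta$ is a cutoff with small support that equals $1$ near $0$. For small $c$, the function $\sigma_c=(1-g_c'')/2$ is nonnegative, and $G_c=g_c+\text{const}$.

*Case $k\ge2$.* Rotate so that $e_k\in\Gamma$. Let $\sigma_*$ be a smooth radial probability density, positive exactly on $\{|w|<\delta\}$. As $\delta\to0$, its associated function $G_*$ tends to $|x|^2/2-|x|$ uniformly, and smoothly away from $0$. So for small $\delta$, its minimisers form a sphere of radius $R$ close to $1$, and it is nondegenerate in the radial direction.

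Every polynomial in $\theta\in S^{k-1}$ has the form $\int|R\theta-w|\phi(w)\,dw$ with $\phi$ smooth and compactly supported in $\{|w|<\delta\}$. Indeed, for $0<s<\delta$, each derivative of
$$t\mapsto(R^2+s^2-2Rst)^{1/2}$$
has a fixed strict sign on $[-1,1]$. By Rodrigues' formula, none of its Funk–Hecke coefficients vanishes. A radial bump times a spherical harmonic therefore produces a nonzero multiple of that harmonic.

Choose $\phi_c$, affine in $c$, representing
$$Q_c(\theta)=(1-\theta_k)^{r/2}+\sum_{i=2}^{k-1}\theta_i^2+\sum_{j=1}^{r-1}c_j\theta_1^j.$$
The function $Q_0$ has its unique minimum at $e_k$. With $t=\theta_1$, the reduced function is $(1-\sqrt{1-t^2})^{r/2}+\sum c_jt^j$. So the family is $r$-regular at $(e_k,0)$.

Put $\sigma_c=\sigma_*-\tau\phi_c$, which is nonnegative for $|c|\le1$ and small $\tau>0$. All global minimisers of $G_c$ lie near the sphere of radius $R$. By the implicit function theorem,
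$$\tau^{-1}\Big(\min_{R'\text{ near }R}G_c(R'\theta)-\min G_*\Big)\to Q_c(\theta)\qquad(\tau\downarrow0)$$
smoothly in $(\theta,c)$. Apply Lemma 10 and fix a small $\tau$. The resulting minimum is the unique global one, because the convergence is uniform on the sphere. Adjoining the radial variable to $v$ preserves $r$-regularity. The cone condition holds when $\delta$ and $\tau$ are small. ∎

### 6.3 Proof of Theorem 5

Let $\nu_c$ be a measure on $T_qM$ whose image under $y\mapsto By/\lambda$ has density $\sigma_c/\lambda$. Construct it as a product with a fixed smooth bump on $\ker B$, and let $|\nu_c|$ be its mass. Let $\eta_c$ be a translate of a fixed smooth compactly supported probability density on $T_pM$, with mean $|\nu_c|a$.

Consider the measure
$$(\exp_p\epsilon\,\cdot)_*\eta_c+\epsilon\,(\exp_q\epsilon\,\cdot)_*\nu_c.\tag{9}$$
For small $\epsilon$ it has a smooth compactly supported density. Normalising it does not change its means. Let $F_{\epsilon,c}$ be its unnormalised Fréchet function, and put
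$$G^\epsilon_c(x)=\epsilon^{-2}\big(F_{\epsilon,c}(\exp_p\epsilon x)-\epsilon|\nu_c|\rho(p,q)\big).$$

The contribution of $\eta_c$ converges smoothly to $\frac12|x|^2-|\nu_c|\langle a,x\rangle$ plus a function of $c$. The contribution of $\nu_c$ is $\int\rho_\epsilon(x,y)\,\nu_c(dy)$. After adding a smooth function of $c$ to $G_c$, Proposition 9 gives
$$G^\epsilon\ge G-o(1)\ \text{ locally uniformly},\qquad G^\epsilon\to G\ \text{ in $C^\infty$ near }(x_0,c_0).\tag{10}$$

In case (II), the smooth convergence follows from the cone condition. In case (I), replace the coordinate $By$ in the integral by $s=\epsilon^{-1}\rho^-(\exp_p\epsilon x,\exp_q\epsilon y)$. The singular term becomes the integral of $|s|$ against a compactly supported density that is smooth in $(x,c,\epsilon)$, including at $\epsilon=0$.

Lemma 10 now gives $(x_\epsilon,c_\epsilon)\to(x_0,c_0)$. We claim that $\mu=\exp_p\epsilon x_\epsilon$ is the unique global mean of (9) for $c=c_\epsilon$ and small $\epsilon$. The triangle inequality gives
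$$F_{\epsilon,c}(p')-F_{\epsilon,c}(p)\ge\tfrac12d(p,p')^2-C\epsilon\,d(p,p').$$
So all means have bounded rescaled coordinates. By (10), any limit point of these coordinates minimises $G_{c_0}$, and hence equals $x_0$. The local uniqueness in Lemma 10 proves the claim.

Fix such an $\epsilon$. Hypothesis (H) holds, since the law has a density. Shift the $v$-coordinate so that the minimum in $v$ is attained at $v=0$. Then
$$f=\omega t^r+o(t^r)+Q(t,v),\qquad\omega>0,\quad Q(t,v)\asymp|v|^2.$$
Normal coordinates at $\mu$ satisfy $x=te_0+O(t^2+|v|)$ for some $e_0\ne0$.

In the maximisation defining $f^*(u)$, the variable $v$ contributes $O(|u|^2)$, and the maximiser has $t=O(|u|^{1/(r-1)})$. Therefore, for some $C>0$,
$$f^*(u)=C|\langle u,e_0\rangle|^{r/(r-1)}+o(|u|^{r/(r-1)}).$$
Theorem 2, with $a_n=n^{-1/(2r-2)}$, gives the stated limit. ∎

## 7. Thin ellipsoids: proof of Theorem 6

For small $\epsilon>0$ let
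$$M=\{(z,y)\in\mathbb R^{m-1}\times\mathbb R^2:\ |z|^2+|y|^2/\epsilon^2=1\},\qquad D=\operatorname{diag}(\mathrm{Id},\epsilon^{-2}\mathrm{Id}).$$
Its diameter is at most $\pi$. In this section $o(1)$ refers to $\epsilon\to0$, uniformly in all other data.

Let $\gamma=(z,y):[0,1]\to M$ be a minimising geodesic from $\mu=(z_0,y_0)$ to $q=(z_1,y_1)$. It satisfies
$$\gamma''=-\lambda D\gamma,\qquad 0\le\lambda=\frac{\langle D\gamma',\gamma'\rangle}{|D\gamma|^2}\le\pi^2\epsilon^{-2}.$$

**Step 1: a spectral inequality.** We claim that
$$\int_0^1\lambda\xi^2\le\epsilon^2\int_0^1\xi'^2\qquad\text{for all }\xi\in H^1_0(0,1).\tag{11}$$
Otherwise, Sturm theory gives a nonzero solution of $\xi''+\epsilon^{-2}\lambda\xi=0$ vanishing at $0$ and at some $t_1\in(0,1)$. Both components of $y$ solve this equation.

If these components are linearly independent, then $\xi=\langle e,y\rangle$ for some $e\ne0$. Reflecting $\gamma|_{[0,t_1]}$ in the hyperplane $\langle e,y\rangle=0$ gives a minimising curve with a corner. If they are dependent, then $\langle e,y\rangle\equiv0$ for some $e\neq0$, and $\xi(t)(0,e)$ is a Jacobi field producing an interior conjugate point. Both conclusions are impossible.

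Testing (11) with trapezoidal functions gives $\int_h^{2h}t\lambda\le4\epsilon^2$ for $h\le1/4$, and likewise near $t=1$. Sum dyadically, and use the pointwise bound on $\lambda$ within $\epsilon^2$ of the endpoints. This gives
$$I:=\int_0^1t(1-t)\lambda\,dt\le C\epsilon^2\log(1/\epsilon)=o(1).$$

Let $\phi,\psi$ solve $\xi''+\lambda\xi=0$ with boundary values $(1,0)$ and $(0,1)$, respectively. They exist by (11), and $z=\phi z_0+\psi z_1$. The Dirichlet Green function of $-d^2/dt^2$ is at most $t(1-\tau)$. Hence
$$|\psi(t)/t-1|\le I\sup_\tau|\psi(\tau)|/\tau.$$
Thus $\psi'(0)=1+o(1)$. By symmetry, $\phi(t)=(1+o(1))(1-t)$.

Put
$$\alpha=-\phi'(0)=1-\int_0^1(1-t)\lambda\phi\,dt.$$
By (11), $\alpha$ is the minimum of $\int(\xi'^2-\lambda\xi^2)$ subject to $\xi(0)=1$ and $\xi(1)=0$.

**Step 2: an exact variation formula.** Let $\gamma+\delta$ be a minimising geodesic from another point $p$ to $q$, with $\delta=(\delta_z,\delta_y)$. Both curves lie on the quadric, so $\langle D\gamma,\delta\rangle=-\frac12\langle D\delta,\delta\rangle$. Integration by parts gives
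$$\rho(p,q)-\rho(\mu,q)=-\langle\gamma'(0),\delta(0)\rangle+\tfrac12\int\big(|\delta'|^2-\lambda\langle D\delta,\delta\rangle\big).$$
Writing $\mathcal Q(\eta)=\int(|\eta'|^2-\epsilon^{-2}\lambda|\eta|^2)$, we obtain
$$\rho(p,q)-\rho(\mu,q)\ge-\langle\gamma'(0),\delta(0)\rangle+\tfrac12\alpha|\delta_z(0)|^2+\tfrac12\mathcal Q(\delta_y).\tag{12}$$

**Step 3: means with $|z_0|\ge1/2$.** Let $p_s=(R_sz_0,y_0)$, where $R_s$ rotates by angle $s$ in a plane containing $z_0$. This is possible because $m\ge3$. Here $\delta_y(0)=0$, so $\mathcal Q(\delta_y)\ge0$ by (11).

Add (12) for $s$ and $-s$, using $z'(0)=-\alpha z_0+\psi'(0)z_1$. The terms in $\alpha$ cancel, leaving
$$\rho(p_s,q)+\rho(p_{-s},q)-2\rho(\mu,q)\ge2(1-\cos s)\,\psi'(0)\langle z_0,z_1\rangle.$$

Distances on $M$ differ from the distances between $z$-coordinates by $O(\epsilon)$. Indeed, lift a straight segment with the direction of $y$ fixed. Along it $|y|$ is concave, so has total variation at most $2\epsilon$. Then rotate in the fibre, at cost at most $\pi\epsilon$.

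Hence $F(z,y)=\frac12|z-Ez_X|^2+\text{const}+O(\epsilon)$, where $z_X$ is the $z$-coordinate of $X$. Since $\mu$ minimises $F$, it follows that $Ez_X=z_0+o(1)$. Integrating over $q$ gives
$$F(p_s)+F(p_{-s})-2F(\mu)\ge2(1-\cos s)\big(\tfrac14-o(1)\big).$$

**Step 4: means with $|z_0|<1/2$.** For $t\le1/(4\pi)$ we have $|z(t)|\le3/4$. There $|D\gamma|^2\ge c\epsilon^{-2}$, so $\lambda\le C$. Splitting the following integral at $t=\sqrt I$ gives
$$J:=\int_0^1(1-t)\lambda\,dt\le C\sqrt I=o(1).$$
In particular, $\alpha=1+o(1)$.

Choose a unit vector $e\perp z_0$ in $\mathbb R^{m-1}$. For $|s|\le1/2$ put
$$p_s=\Big(z_0+se,\ \sqrt{1-s^2/(1-|z_0|^2)}\;y_0\Big).$$
Then $|\delta_y(0)|\le C\epsilon s^2$ and $|\delta_y|\le2\epsilon$. Let $\eta(t)=(1-t)\delta_y(0)$. By (11), $\mathcal Q(\delta_y-\eta)\ge0$. Expanding this, and using $\int\langle\delta_y',\eta'\rangle=\int|\eta'|^2$, gives
$$\mathcal Q(\delta_y)\ge-2\epsilon^{-2}\int\lambda|\delta_y||\eta|\ge-CJs^2.$$
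When we add (12) for $s$ and $-s$, the linear terms in $z$ cancel and those in $y$ are $O(\epsilon s^2)$. Thus
$$F(p_s)+F(p_{-s})-2F(\mu)\ge(1-o(1))s^2.$$

In both cases $d(p_s,\mu)=O(|s|)$. Fixing $\epsilon$ small proves the theorem. ∎
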